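\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CL}{\mathcal L}
\newcommand{\CP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
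\numberwithin{equation}{section}

\begin{document}

\title{Limiting cycles and natural boundaries in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any finite volume locally symmetric space of rank one, we determine the geodesic rays along which the twisted period of a cusp form continues meromorphically to the plane. Along every other ray the period has a vertical line as its natural boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the geodesics along which the twisted period of a cusp form has a meromorphic continuation. Reznikov \cite{R} proved such a continuation for Maass cusp forms on the modular surface, along geodesics which come out of the cusp and spiral towards a closed geodesic. We extend his theorem to all finite volume quotients of the real, complex, quaternionic and octonionic hyperbolic spaces, and we prove the converse in the same generality. The extension is easy, and the converse is the main content of the paper. It allows no exceptional set of geodesics. It also needs no differential equation, so that on a compact quotient it holds for every real-analytic function.

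\subsection{Limiting cycles and other rays}
Let $G$ be a connected simple Lie group of real rank one with trivial center, $K$ a maximal compact subgroup, and $\Gamma\subset G$ a lattice. We put $X=\Gamma\backslash G$ and $Y=X/K$, and normalize the maximal sectional curvature of $G/K$ to be $-1$. Let $A=\{a_t=\exp tH\}$ be a one-parameter subgroup inducing the geodesic flow, and $M$ its centralizer in $K$. A point $x\in X$ defines the unit speed ray $xa_tK$, $t\ge0$, in $Y$. We call $x$
\begin{itemize}
\item \emph{divergent} if this ray goes to a cusp,
\item \emph{limiting} if it is asymptotic to, or runs along, a closed geodesic,
\item \emph{wild} in all other cases.
\end{itemize}
The first two cases mean that a lift of the ray ends at a fixed point of a parabolic, respectively loxodromic, element of $\Gamma$.

\subsection{Periods along rays}
Let $d(z)$ be the distance in $Y$ from a fixed base point to $zK$, and let $\fg$ be the Lie algebra of $G$. We denote by $\CA$ the space of $M$-finite functions $F$ on $X$ with the following property. For some $r>0$ and all $z\in X$, the function $\xi\mapsto F(z\exp\xi)$ extends holomorphically to the ball $\|\xi\|<r$ in $\fg_\C$, and there
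\begin{equation}\label{class}
|F(z\exp\xi)|\ll_N e^{-Nd(z)}\qquad\text{for every }N.
\end{equation}
Every $K$-finite cusp form belongs to $\CA$ (see \S\ref{setup}). If $Y$ is compact, so does every real-analytic function on $Y$ or on its unit tangent bundle $X/M$.

For $F\in\CA$ and $\Re s>0$, we consider the period
\[
I_s(F,x)=\int_0^\infty F(xa_t)e^{-st}\,dt .
\]
If the geodesic comes out of a cusp, as in \cite{R}, the integral over the whole geodesic differs from this one by an entire function.

\begin{theoremA}
Let $F\in\CA$ and $x\in X$, and suppose that $f(t)=F(xa_t)$ is not constant.
\begin{enumerate}
\item If $x$ is divergent, then $I_s(F,x)$ is entire.
\item If $x$ is limiting, then $I_s(F,x)$ continues meromorphically to $\C$, with at most simple poles.
\item If $x$ is wild, then the minimum over all polynomials
\begin{equation}\label{sigma}
\sigma=\min_{Q}\ \limsup_{t\to+\infty}\frac1t\log\big|f(t)-Q(e^{-t})\big|
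\end{equation}
exists, and $-\infty<\sigma\le0$. The function $I_s(F,x)$ is meromorphic for $\Re s>\sigma$, with at most finitely many poles, all simple and at integers. The line $\Re s=\sigma$ is a natural boundary: there is no meromorphic continuation across any of its points.
\end{enumerate}
\end{theoremA}

Note that $\sigma=0$ unless $f(t)$ converges exponentially fast as $t\to+\infty$.

For real hyperbolic spaces, Theorem A becomes a statement about Dirichlet series. Write $G/K=\{(\mathbf x,y):\mathbf x\in\R^n,\ y>0\}$, and assume that $\infty$ is a cusp of $\Gamma$. A Maass cusp form has the expansion
\[
\varphi(\mathbf x,y)=\sum_{\nu\ne0}a_\nu\, y^{n/2}K_\lambda(2\pi|\nu|y)\,e^{2\pi i\nu\cdot\mathbf x},
\]
where $\nu$ runs over the dual of the lattice of translations in $\Gamma$. For $\alpha\in\R^n$ and large $\Re s$, put
\[
D_{s,\alpha}(\varphi)=\sum_{\nu\neq0}\frac{a_\nu}{|\nu|^s}\,e^{2\pi i\nu\cdot\alpha}.
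\]

\begin{theoremB}
Suppose that $D_{s,\alpha}(\varphi)$ is not identically zero in $s$. It continues meromorphically to $\C$ if and only if $\alpha$ is fixed by an element of infinite order of $\Gamma$. For every other $\alpha$, it is meromorphic for $\Re s>\frac n2+\sigma$ and has the line $\Re s=\frac n2+\sigma$ as a natural boundary. Here $\sigma$ is given by \eqref{sigma} with $f(t)=\varphi(\alpha,e^{-t})$.

In particular, let $k$ be an imaginary quadratic field and $\Gamma$ a subgroup of finite index in $\mathrm{PSL}_2(\mathcal O_k)$. Then the continuation to $\C$ exists exactly for those $\alpha\in\C$ with $[k(\alpha):k]\le2$.
\end{theoremB}

\begin{rems}
1. Theorems A and B of \cite{R} are the continuation statements above for the modular surface. Remark 2 of that paper records the expectation that there is no continuation for a general real $\alpha$. Twists by rational numbers go back to Hecke; for recent work on their central values see \cite{N,BDL}.

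2. On a surface, an eigenfunction which vanishes on a geodesic is odd under the reflection in it (cf.\ \cite{GRS}). In higher dimension there is no such principle. Moreover, $F$ may vanish on several intersecting totally geodesic submanifolds, and a wild ray may switch between them forever while $f(t)$ tends to zero irregularly. Most of the proof is needed to cover such possibilities.

Negative values of $\sigma$ do occur. Let $Y$ be a closed hyperbolic $3$-manifold with a reflection fixing a two-sided surface $\Sigma$, and let $\varphi\neq0$ be an odd eigenfunction. Its normal derivative $\varphi_1$ on $\Sigma$ is not constant, since otherwise uniqueness for the Cauchy problem would make the lift of $\varphi$ invariant under $\mathrm{SO}_0(2,1)$ as well as $\Gamma$. Take a ray which is not contained in $\Sigma$ but is asymptotic to a dense ray $\gamma$ of $\Sigma$. Then $f(t)=ce^{-t}\varphi_1(\gamma(t))+O(e^{-2t})$ with $c\ne0$, so $\sigma=-1$.

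3. Part (3) is an analogue of Szeg\H o's theorem on power series with finitely many distinct coefficients. Passing to renormalized limits of translates is Agmon's method \cite{Ag}. From Breuer and Simon \cite{BS} we take the use of Riesz's lemma, and the idea of comparing two limits which agree in one direction. Such limits were applied to dynamically defined power series in \cite{BMS,ST}. Our construction of two asymptotic orbits is the usual one for expansive systems \cite{BW}. The volume argument in Claim \ref{hull} follows an idea of Zeghib \cite{Z}. To these we add a description of all renormalized limits by differential operators, estimates in the cusps and near closed geodesics, and an induction on the dimension of the analytic hull of an orbit.

4. Analyticity cannot be replaced by smoothness, since a smooth function can vanish on a tail of a wild ray without vanishing on the whole ray. We do not treat Eisenstein series, higher rank or variable curvature.
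\end{rems}

\section{Proof}

Theorem B follows from Theorem A and the identity
\[
\int_0^\infty\varphi(\alpha,y)\,y^{s-n/2}\,\frac{dy}y=\frac1{4\pi^{s}}\,\Gamma\Big(\frac{s+\lambda}2\Big)\Gamma\Big(\frac{s-\lambda}2\Big)D_{s,\alpha}(\varphi).
\]
For its last assertion, note that a fixed point of a non-trivial element of $\Gamma$ has degree at most $2$ over $k$, and that the points of $k$ are cusps. If $[k(\alpha):k]=2$, the order stabilizing $\mathcal O_k\alpha+\mathcal O_k$ has a unit of infinite order. A power of this unit gives an element of infinite order of $\Gamma$ fixing $\alpha$.

The rest of the paper is the proof of Theorem A.

\subsection{Setup}\label{setup}
Let $\fg=\bigoplus_{|j|\le2}\fg_j$ be the decomposition into eigenspaces of $\ad H$. We call $j$ the weight. Then $\fg_0$ is the Lie algebra of $MA$, and we put $\fn^\pm=\fg_{\pm1}+\fg_{\pm2}$. Elements of $\fg$ act as vector fields on $X$, and we use them to identify all tangent spaces with $\fg$. We fix an inner product making the $\fg_j$ orthogonal, and extend it to a Hermitian one on $\fg_\C$. For $\zeta\in\C$, put $\xi^\zeta=e^{-\zeta\ad H}\xi$. Then
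\[
\exp(\xi)a_t=a_t\exp(\xi^t),\qquad \|\xi^\zeta\|=\|\xi^{\Re\zeta}\|.
\]
We write $\omega(x)$ for the set of limit points of $xa_t$ as $t\to+\infty$. A point $p$ is \emph{periodic} if $pa_\ell=pm$ for some $\ell>0$ and $m\in M$. The limiting points are the points $p\exp\xi$ with $p$ periodic and $\xi\in\fn^+$. A point is \emph{elementary} if it is periodic, or divergent in both directions of time.

We use the following standard facts (see \cite{GR} for the structure of cusps).

\smallskip
(G1) Let $X_0\subset X$ be the compact complement of standard neighborhoods of the cusps. For every $z$, we have $za_u\in X_0$ for some $|u|\le d(z)+O(1)$. Indeed, in one of its two directions a geodesic leaves a horoball from depth $D$ in time at most $D+\log2$. For divergent $z$, we have $d(za_t)\ge t-O_z(1)$.

(G2) The divergent points form a countable union of orbits of $MA\exp\fn^+$. Hence, by the density theorem, they have measure zero in any submanifold none of whose tangent spaces lies in $\fg_0+\fn^+$.

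(G3) If $p$ is periodic, $\overline{pA}$ is a torus on which $A$ acts as a minimal linear flow. If $0\ne\xi\in\fn^\pm$, then $p\exp\xi$ is not periodic, because two distinct axes of $\Gamma$ have no common endpoint.

(G4) Let $\rho>0$ and $\xi_k\to0$. The set $U_k=\{u\in\R:\|\xi_k^u\|\le\rho\}$ is an interval. If $\xi_k\notin\fg_0+\fn^+$, its right endpoint $u_k$ is finite, $u_k\to+\infty$, and all limit points of $\xi_k^{u_k}$ lie in $\fn^-\setminus0$. The same holds for left endpoints, with signs reversed. If $p$ is periodic, then in either case the limit points of $p\exp(\xi_k)a_{u_k}$ are not periodic, by (G3). The right endpoint is finite whenever $p\exp\xi_k$ is not limiting.

\smallskip
From analytic geometry we need four results.

\smallskip
(F1) The ring of real-analytic germs along a closed ball in $\R^n$ is Noetherian \cite{Fr}.

(F2) A semianalytic submanifold has finite volume in each compact subset of the ambient manifold \cite[\S3.4]{Fe}.

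(F3) If $\Phi,\Psi$ are analytic near a closed ball and $\Phi$ vanishes at the zeros of $\Psi$ in the ball, then $|\Phi|^N\ll|\Psi|$ there for some $N\geq1$ (\L ojasiewicz; see \cite[\S6]{BM}).

(F4) If $\Theta\not\equiv0$ is real-valued and analytic on an open ball $U$, there is a proper surjective analytic map $\pi$ from a manifold to $U$ such that $\Theta\circ\pi$ is locally a monomial times a unit (Hironaka; see \cite[\S4]{BM}).

\smallskip
By Cauchy's estimates, $\CA$ is stable under $\fg$. To see that it contains the $K$-finite cusp forms, recall that such a form $F$ is rapidly decreasing and is killed by a left-invariant elliptic operator. So all the functions $F(z\exp\xi)$ solve the same analytic elliptic equation on a fixed ball. Bounded solutions are analytic and form a Banach space. By Baire's theorem, they all extend to one complex ball, with a bound proportional to their supremum. This gives \eqref{class}.

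For $z\in X$, let $\CE_z$ be the space of finite sums $\sum_w e^{wt}F_w(za_t)$ with $w\in\R$ and $F_w\in\CA$. It is stable under differentiation. For a function $g$ of $t$, we put
\[
\CL g(s)=\int_0^\infty g(t)e^{-st}dt,\qquad \chi(g)=\limsup_{t\to+\infty}\frac{\log|g(t)|}t .
\]

Part (1) of Theorem A is immediate from (G1). For part (2), let $x=p\exp\xi$ with $\xi\in\fn^+$ and $pa_\ell=pm$. Apply Taylor's formula in $\xi^t$ to $F_w(pa_t\exp\xi^t)$, and decompose the coefficients, which are $M$-finite, into eigenfunctions of $m$. For every $g\in\CE_x$ and every $N$, we obtain a finite expansion
\begin{equation}\label{floquet}
g(t)=\sum_{w>-N}e^{wt}P_w(t)+O(e^{-Nt}),\qquad t\geq0 .
\end{equation}
Here each $P_w$ is a finite sum of continuous functions $P$ with $P(t+\ell)=\mu P(t)$ and $|\mu|=1$. The Laplace transform of $e^{wt}P(t)$ is
\[
\big(1-\mu e^{(w-s)\ell}\big)^{-1}\int_0^\ell P(t)e^{(w-s)t}dt .
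\]
This proves part (2).

\subsection{The analytic hull of an orbit}

\begin{claim}\label{lie}
Let $\xi_+$ and $\xi_-$ be non-zero weight vectors of positive and negative weight. The Lie algebra $\fs$ which they generate is simple and contains $H$.
\end{claim}

\begin{proof}
The algebra $\fq=\fs+\R H$ satisfies $[\fq,\fq]=\fs$. The ideal $[\fq,\operatorname{rad}\fq]$ consists of nilpotent elements of $\fg$. If it is non-zero, its center is a non-zero abelian ideal of $\fq$. A non-trivial unipotent element fixes exactly one point at infinity, and commuting ones fix the same point. This point would then be fixed by $\exp\fq$. But $\exp\xi_+$ and $\exp\xi_-$ have different fixed points. Hence $\fq$ is reductive and $\fs$ is semisimple.

Thus $\ad H=\ad H_1$ on $\fs$ for some $H_1\in\fs$. This element commutes with $H$. It is $\R$-diagonalizable on $\fs$, and therefore on $\fg$. As the rank is one, $H_1=H$, and $\fs$ has only one non-compact simple ideal. The compact ideals commute with $H$, so the non-compact one contains $\xi_\pm$ and equals $\fs$.
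\end{proof}

For $y\in X$, let $\CJ_y$ be the ideal of all real-analytic functions on $X$ which vanish on $yA$. The set $\fl_y=\{\xi\in\fg:\xi\CJ_y\subset\CJ_y\}$ is a Lie algebra containing $H$. Let $L_y$ be the corresponding connected group. We call $S_y=yL_y$ the \emph{hull} of $y$.

\begin{claim}\label{hull}
(a) $S_y$ is a closed embedded submanifold on which $\CJ_y$ vanishes. Its Riemannian volume is $A$-invariant.

(b) If $z\in S_y$, then $\fl_z\subset\fl_y$. In particular, $S_z=S_y$ if the dimensions agree.

(c) If $y$ is not elementary, then $\fl_y$ contains weight vectors of both signs, and almost every point of $S_y$ is recurrent.
\end{claim}

\begin{proof}
Let $Z$ be the zero set of $\CJ=\CJ_y$. For $z\in Z$, let $T_z\subset\fg$ be the common kernel at $z$ of the differentials of the elements of $\CJ$. Then $T_{za_t}=e^{-t\ad H}T_z$. Let $n$ and $r$ be the dimension and codimension of $T_y$, and put $Z^\circ=\{z\in Z:\dim T_z=n\}$. This set is $A$-invariant, and it is semianalytic by (F1).

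Let $z\in Z^\circ$. Choose real $\Phi_1,\dots,\Phi_r\in\CJ$ and a basis $(e_i)$ of $\fg$ with $\det(e_i\Phi_j(z))_{i,j\le r}\ne0$. For $k>r$, let $V_k\Phi$ be the determinant obtained by applying $e_1,\dots,e_r,e_k$ to $\Phi_1,\dots,\Phi_r,\Phi$. Near $z$, the vector fields $V_k$ span the tangent spaces of the manifold $\{\Phi_1=\dots=\Phi_r=0\}$. They preserve $\CJ$, because the differentials of $\CJ$ have rank $r$ along $yA$. So every element of $\CJ$ vanishes to infinite order at $z$ on this manifold, and hence vanishes on it near $z$. Therefore $Z^\circ$ is an $n$-dimensional submanifold with tangent spaces $T_z$.

Let $v_z$ be a unit vector of $\bigwedge^nT_z$. The Jacobian of $a_t$ on $Z^\circ$ at $z$ is $\|e^{-t\ad H}v_z\|$. We show that $v_y$ has weight zero. Otherwise, reversing time if necessary, the Jacobian is $\gg e^t$ for $t\ge0$ on a neighborhood $U$ of $y$ in $Z^\circ$. For compact $C\subset X$, (F2) then gives
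\[
\sum_{k\ge1}\vol\{z\in U:za_k\in C\}\ll\sum_{k\geq1} e^{-k}\vol(Z^\circ\cap C)<\infty .
\]
So almost every point of $U$ is divergent. By (G2), $T_z\subset\fg_0+\fn^+$ for some $z\in U$. At this point the Jacobian is at most $1$, a contradiction.

It follows that $T_{ya_t}=T_y$ for all $t$, so $T_y=\fl_y$, and that $\ad H$ has trace zero on $\fl_y$. By Taylor expansion $Z$ is $L_y$-invariant. Hence so are $\CJ$ and $Z^\circ$. Thus $S_y$ is open in $Z^\circ$, and its volume is $A$-invariant.

Suppose that $z_k\in S_y$ converge in $X$, and let $\Delta$ be a small closed ball about $0$ in $\fl_y$. The sets $z_k\exp\Delta$ have volume bounded below, and their union has finite volume by (F2). So infinitely many of them contain a common point $z'$. The limit of $z_k$ then lies in $z'\exp\Delta\subset S_y$. This proves (a).

If $z\in S_y$, then $\CJ_y\subset\CJ_z$, so $\fl_z\subset T_z=\fl_y$. This is (b).

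If $\fl_y\subset\fg_0$, then $yMA=S_yM$ is a closed orbit of $MA$, so $y$ is elementary. Otherwise weights of both signs occur, because the trace is zero. By (G2), almost no point of $S_y$ is divergent. For a locally finite invariant measure, almost every non-divergent point is recurrent (Hopf's recurrence theorem). This proves (c).
\end{proof}

\begin{claim}\label{indep}
(a) Let $y$ be periodic or non-elementary. If a finite sum $\sum_we^{wt}F_w(ya_t)$, with $w\in\R$ and $F_w$ analytic on $X$, vanishes identically, then every $F_w$ vanishes on $yA$.

(b) Let $y$ be non-elementary and $F\in\CA$. If $g(t)=F(ya_t)$ satisfies a non-trivial recurrence $\sum_jc_jg(t+j\ell)=0$ with $\ell>0$, then $g$ is constant. This applies in particular if $g$ is an exponential polynomial.
\end{claim}

\begin{proof}
(a) Take a counterexample with the fewest terms, and let $w\ne w'$ be two of its exponents. Differentiating the relation and eliminating the term $w'$, we get a shorter relation. Hence
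\[
F_{w'}(H+w)F_w=F_w(H+w')F_{w'}
\]
on $yA$, and therefore on $S_y$. So $e^{(w-w')t}(F_w/F_{w'})(za_t)$ is constant in $t$ whenever $z\in S_y$ and $F_w(z)F_{w'}(z)\neq0$. By (G3) or Claim \ref{hull}(c), some such $z$ is recurrent. This is impossible.

(b) The recurrence holds on $S_y$. So the translates of $F|_{S_y}$ by the powers of $a_\ell$ span a finite-dimensional space. On it the translation $R$ by $a_\ell$ preserves the supremum norm, so $R$ is diagonalizable with eigenvalues of modulus one. Let $E$ be an eigenfunction and $\xi\in\fl_y\cap\fg_j$ with $j\ne0$. The function $\xi E$ is bounded, and $\xi RE=e^{-j\ell}R\xi E$. Taking suprema, we get $\xi E=0$. By Claims \ref{lie} and \ref{hull}(c), $HE=0$.
\end{proof}

The next claim is used only at the end, to show that $\sigma>-\infty$.

\begin{claim}\label{twovar}
Let $y$ be non-elementary, $F\in\CA$, and $b\in G$ sufficiently close to $1$. If $F(ya_uba_t)$ is independent of $u$ for every $t$, then it is independent of $t$.
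\end{claim}

\begin{proof}
By Claim \ref{hull}(a), $F(za_t)$ is independent of $z\in S_yb$. The tangent space of $S_yb$ is $\fl'=\Ad(b^{-1})\fl_y$. For $b$ close to $1$, it has non-zero projections to both $\fn^+$ and $\fn^-$. In particular, almost no point of $S_yb$ is divergent.

Let $\CJ$ be the ideal of analytic functions vanishing on $S_ybA$. Let $\Phi\in\CJ+\C F$ and $\xi=\sum_j\xi_j\in\fl'$, with $\xi_j\in\fg_j$. Differentiating $\Phi(za_t)$ in $z$, we find
\[
\sum_je^{-jt}(\xi_j\Phi)(za_t)=0,\qquad z\in S_yb .
\]
By Claim \ref{indep}(a) and continuity, $\xi_j\Phi\in\CJ$ for all $j$. The elements of $\fg$ which map $\CJ+\C F$ into $\CJ$ form a Lie algebra. By Claim \ref{lie}, it contains $H$. So $HF\in\CJ$.
\end{proof}

\subsection{Renormalized limits}

\begin{claim}\label{limit}
Let $\CP$ be an analytic manifold, or a finite disjoint union of such. Let $U\subset\R^n$ be open and $\Phi$ analytic on $\CP\times U$. Suppose that $z_k\to z$ in $U$ and $\Phi(\cdot,z_k)\not\equiv0$. Then there are $\delta_k>0$ and a constant coefficient differential operator $\CD$ on $\R^n$ such that, along a subsequence,
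\[
\delta_k^{-1}\Phi(\cdot,z_k)\longrightarrow(\CD\Phi)(\cdot,z)\not\equiv0
\]
locally uniformly on $\CP$.
\end{claim}

\begin{proof}
By (F1), on a closed ball about $z$ the ideal generated by all $\Phi(p,\cdot)$ is generated by finitely many $\Phi_i=\Phi(p_i,\cdot)$. So $\delta_k=\max_i|\Phi_i(z_k)|>0$ for large $k$. Pass to a subsequence along which all $\Phi_i(z_k)/\delta_k$ converge. Not all the limits are zero.

Let $\CI=(\Phi_i)$ in the local ring at $z$, and let $\fm$ be the maximal ideal. The functional $\Psi\mapsto\lim\Psi(z_k)/\delta_k$ is defined on $\CI$ and kills $\fm\CI$. By the Artin--Rees lemma, $\fm\CI\supset\CI\cap\fm^N$ for some $N$. So the functional extends to one on the local ring which kills $\fm^N$. This extension has the form $\Psi\mapsto\CD\Psi(z)$, and pointwise convergence follows.

Each $\CI+\fm^N$ is defined by finitely many linear conditions on Taylor coefficients. So, by Krull's intersection theorem, all derivatives of $\Phi(p,\cdot)$ with respect to $p$ lie in $\CI$. The same theorem, applied in the local ring at $(p,z)$, now shows that $\Phi=\sum c_i\Phi_i$ with $c_i$ analytic near $(p,z)$. Hence the convergence is locally uniform.
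\end{proof}

For the rest of this subsection, fix finitely many $F_w\in\CA$, indexed by $w\in W\subset\R$. Consider the family
\begin{equation}\label{family}
g_{z,c}(t)=\sum_{w\in W}c_we^{wt}F_w(za_t),\qquad z\in X,\quad c\in\R^W .
\end{equation}
We have $g_{z,c}(u+t)=g_{za_u,c^u}(t)$, where $c^u=(e^{wu}c_w)$. Since the family is linear in $c$, we may normalize $|c|=1$ when applying Claim \ref{limit}. The formula $F_w(y\exp(\xi)a_t)=F_w(ya_t\exp\xi^t)$ shows that any differential operator in $(z,c)$, evaluated at $z=y$, turns \eqref{family} into an element of $\CE_y$ with exponents in $W+\Z$.

We first control the excursions into the cusps.

\begin{claim}\label{cusp}
There are $T_0$ and $N_0$ such that for every $N$, uniformly in $g=g_{z,c}$, in $t$, and in $u$ with $za_u\in X_0$,
\begin{equation}\label{cuspest}
|g(t)|+|g'(t)|\ll_N e^{N_0|t-u|-Nd(za_t)}\max_{|v|\le T_0}|g(u+v)|.
\end{equation}
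This has two consequences.

(a) If $z$ is not divergent and $g\ne0$, then $\chi(g)$ is finite and $\chi(g')\le\chi(g)$.

(b) Suppose that $g(t)\ne0$, that $|g(t')|\le Ce^{|t'-t|}|g(t)|$ for all $t'\ge0$, and that the orbit of $z$ visits $X_0$ at some time in $[T_0,t]$. Then $d(za_t)$ is bounded in terms of $C$ and the family.
\end{claim}

\begin{proof}
We may assume that $u=0$ and $|c|=1$. By compactness, we may also assume that $(z,c)$ lies in a fixed compact subset of a small coordinate ball $U\subset X\times\R^W$. Write $\Phi_t(z,c)=g_{z,c}(t)$. By (F1), finitely many $\Phi_{t_i}$ generate the ideal of all $\Phi_t$ on $\overline U$. Put $\Theta=\sum|\Phi_{t_i}|^2$. We may assume that $\Theta\not\equiv0$.

Let $\Psi$ be $\Phi_t$ or $\partial_t\Phi_t$. As in the last proof, $\Psi$ lies in the ideal $(\Phi_{t_i})$ at each point. So locally $|\Psi|\ll\Theta^{1/2}$, with a constant depending on $t$. We have to make this dependence explicit.

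Take $\pi$ as in (F4). The preimage of our compact set is covered by compact parts of finitely many charts, in each of which $\Theta\circ\pi$ is a unit times a monomial $\mathbf x^{2\kappa}$. Let $\mathbf x^0$ be a preimage of $(z,c)$. Since $\|\xi^t\|\le e^{2|t|}\|\xi\|$, \eqref{class} shows that $\Psi\circ\pi$ is holomorphic on the polydisc about $\mathbf x^0$ of radius $\varrho=\varrho_0e^{-2|t|}$, with $\varrho_0$ fixed. There it is $O_N(e^{w_0|t|-Nd(za_t)})$, where $w_0=\max|w|$.

A coordinate hyperplane which meets this polydisc meets its real part. So the bound $|\Psi\circ\pi|\ll|\mathbf x^\kappa|$ at real points shows that $(\Psi\circ\pi)/\mathbf x^\kappa$ is holomorphic on the polydisc. On one of the circles of radius $\varrho/4$ and $3\varrho/4$ about $x^0_i$, we have $|x_i|\ge\varrho/4$. The maximum principle for the product of these circles gives
\[
|\Psi(z,c)|\ll_N\varrho^{-|\kappa|}e^{w_0|t|-Nd(za_t)}\,\Theta(z,c)^{1/2}.
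\]
This is \eqref{cuspest}.

To see that $\chi(g)>-\infty$ in (a), fix $t$ with $g(t)\ne0$ and let $u\to+\infty$ through visits to $X_0$. For the other assertions, let $u$ be the time of the visit closest to $t$. Then $|t-u|\le d(za_t)+O(1)$ by (G1). Also $u\ge T_0$, both in (b) and, for large $t$, in (a). It remains to take $N$ large in \eqref{cuspest}.
\end{proof}

Next we consider a long passage near a closed geodesic. If $g$ looks bounded and non-zero at one moment of the passage, it cannot become much smaller at any other.

\begin{claim}\label{plateau}
Let $p$ be periodic. There is $\rho>0$ with the following property. Suppose that $\xi_k\to0$ and that $g_k=g_{p\exp\xi_k,c_k}$ converges locally uniformly to a non-zero bounded function. Then, along a subsequence and for some $\kappa>0$,
\[
\max_{|v|\le1}|g_k(u+v)|\ge\kappa\qquad\text{whenever }\|\xi_k^u\|\le\rho .
\]
\end{claim}

\begin{proof}
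Let $r$ be small enough that \eqref{class} applies to all $F_w$. For $z$ in the compact set $\Pi=pMA$ and $\|\xi\|<r$, put
\[
\Xi(z,\zeta;\xi,c)=\sum_wc_we^{w\zeta}F_w(z\exp\xi^\zeta).
\]
Then $g_{z\exp\xi,c}(t)=\Xi(za_t,t;\xi,c)$. The part of $\Xi$ with $w\in\Z$ is holomorphic and $2\pi i$-periodic in the vertical strip $\{\zeta:\|\xi^\zeta\|<r\}$. Let $\Lambda(z;\xi,c)$ be the mean of this part over $[0,2\pi i]$, and put $E(z,\xi,c)=\sup_t|\Lambda(za_t;\xi,c)|$. By Cauchy's theorem,
\begin{equation}\label{conserved}
E(za_u,\xi^u,c^u)=E(z,\xi,c)\qquad\text{if }\|\xi\|<r\text{ and }\|\xi^u\|<r.
\end{equation}

Consider any sequence $z_k\in\Pi$, $\xi_k\to0$, $|c_k|=1$, for which $g_k=g_{z_k\exp\xi_k,c_k}$ and $E_k=E(z_k,\xi_k,c_k)$ are not both zero. Along a subsequence, $c_k$ converges and $z_k=zb_k$ with $b_k\to1$ in $MA$. Apply Claim \ref{limit}, in the variables $(b,\xi,c)$ and with $\CP=\R\sqcup\overline{zA}$, to the pair of functions
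\[
t\mapsto\Xi(za_tb,t;\xi,c),\qquad z'\mapsto\Lambda(z'b;\xi,c).
\]
The operator $\CD$ turns $\Xi(z'b,\zeta;\xi,c)$ into a finite sum $\sum_we^{w\zeta}F^*_w(z')$. Hence
\begin{equation}\label{pair}
\delta_k^{-1}g_k(t)\to\sum_we^{wt}F_w^*(za_t),\qquad\delta_k^{-1}E_k\to\sup_t|F_0^*(za_t)|,
\end{equation}
and the two limits are not both zero. By Claim \ref{indep}(a), the first is non-zero. It is analytic, so $E_k\ll\max_{|v|\le1}|g_k(v)|$ along the subsequence. Since the sequence was arbitrary, there is $\rho\in(0,r)$ such that
\begin{equation}\label{upper}
E(z,\xi,c)\ll\max_{|v|\le1}|g_{z\exp\xi,c}(v)|\qquad(z\in\Pi,\ \|\xi\|\le\rho,\ c\in\R^W).
\end{equation}

Now take the sequence in the statement, and apply \eqref{pair} to $c_k/|c_k|$. The numbers $|c_k|\delta_k$ then have a finite positive limit, and the first limit in \eqref{pair} is bounded on $\R$. The functions $F_w^*(pa_t)$ are almost periodic, so only the term $w=0$ is present. Hence $E(p,\xi_k,c_k)\gg1$. The claim follows from \eqref{conserved} and \eqref{upper}.
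\end{proof}

\subsection{Spectral gaps}
A bounded continuous function $h$ on $\R$ has the \emph{gap} $J$, a non-empty open interval, if the distribution $\hat h(\tau)=\int h(t)e^{-i\tau t}dt$ vanishes on $J$. Equivalently, $\CL h(s)$ and $-\int_{-\infty}^0h(t)e^{-st}dt$ continue each other across $iJ$ \cite[Ch.~VI]{Ka}. For fixed $J$, this property is preserved by translations, linear combinations and bounded pointwise limits. Moreover,
\begin{equation}\label{unique}
\text{a function with a gap which decays exponentially at $+\infty$ or at $-\infty$ is zero.}
\end{equation}
Indeed, its two-sided Laplace transform is holomorphic in a vertical strip and vanishes on an open subset of it.

Let $B$ be a closed square with sides parallel to the axes and center on $i\R$. We call a continuous function $g$ \emph{$B$-regular} if $\chi(g)=0$ and $\CL g$ extends holomorphically to a neighborhood of $B$. By \eqref{unique}, all non-zero functions with the gap $J$ are $B$-regular for one and the same $B$.

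The next claim is a form of Agmon's method. It will matter that the weight $\theta$ is monotone.

\begin{claim}\label{agmon}
(a) Let $g$ be $B$-regular and $0<\eta<1$. There are $T\ge1/\eta$ and a positive monotone function $\theta$ on $[0,\infty)$, with $|\theta'|\le\eta\theta$, such that for $q=\theta g$ the transform $\CL q$ is holomorphic near $B$, and
\begin{equation}\label{weight}
\sup_{t\ge0}|q(t)|=1,\qquad\sup_{0\le t\le T}|q(t)|\le\eta,\qquad\sup_B|\CL q|\le e^{\eta T}.
\end{equation}

(b) Let $q_k$ be such functions, for a fixed $B$ and with parameters $\eta_k\to0$ and $T_k$. If $t_k\ge T_k$ and $q_k(t_k+\cdot)\to h$ locally uniformly, then $h$ has a gap.
\end{claim}

\begin{proof}
(a) The function $\CL g$ is bounded on $B+[0,\infty)$. We take $\theta=\theta_0/\sup_{t\geq0}|\theta_0g|$, with $\theta_0$ chosen as follows. If $g$ is unbounded on $[0,\infty)$, take $T=1/\eta$ and $\theta_0=e^{-\eps t}$. Since $\sup|\theta_0g|\to\infty$ as $\eps\to0$, any small $\eps$ works.

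If $g$ is bounded, take
\[
\theta_0(t)=(2-e^{-t/\tau})^n,\qquad n=\lfloor\eta\tau/20\rfloor,\qquad T=\tau/10 .
\]
Since $\chi(g)=0$, there are arbitrarily large $\tau$ with $|g(\tau)|\ge(4/5)^n$. For these, $\sup|\theta_0g|\ge(6/5)^n$, while $\theta_0\le(11/10)^n$ on $[0,T]$. Also $0\le\theta_0'/\theta_0\le n/\tau\le\eta$. Expanding $\theta_0$ by the binomial formula, we get $|\CL(\theta_0g)|\ll3^n\le3^{\eta T/2}$ on $B$. So a large $\tau$ works.

(b) The functions
\[
\Psi_k(s)=e^{st_k}\CL q_k(s)-\int_{-t_k}^0q_k(t_k+t)e^{-st}dt
\]
are holomorphic on $B$. For $\Re s>0$ they are the Laplace transforms of $q_k(t_k+\cdot)$. Let $B'$ be the concentric square of half the size. We have $|\CL q_k|\le t_k$ on the line $\Re s=1/t_k$, and $|\CL q_k|\le e^{\eta_kt_k}$ on $B$. The two constants theorem in $B\cap\{\Re s\le1/t_k\}$ gives
\[
|\CL q_k(s)|\le t_k\exp\big(O(\eta_k(1+t_k|\Re s|))\big),\qquad s\in B',\ \Re s<0 .
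\]
For these $s$ and large $k$, it follows that $|e^{st_k}\CL q_k(s)|\le2t_ke^{-t_k|\Re s|/2}$. This tends to zero and is $O(1/|\Re s|)$. Hence $|\Psi_k(s)|\ll1/|\Re s|$ throughout $B'$.

Let $s_1,s_2$ be the points of $\partial B'$ on $i\R$. The functions $(s-s_1)(s-s_2)\Psi_k(s)$ are uniformly bounded on $\partial B'$, and so in $B'$. By Vitali's theorem, $\Psi_k$ converges inside $B'$ to a holomorphic function. The limit is $\CL h$ on the right of the axis and $-\int_{-\infty}^0h(t)e^{-st}dt$ on the left.
\end{proof}

We call $(y,h)$ a \emph{gap pair} if $y\in X$ is not periodic, $h\in\CE_y$, and the derivative $h'$ is non-zero, is bounded and has a gap. We show first that continuation along a wild ray produces a gap pair, and then that gap pairs do not exist.

\begin{claim}\label{extract}
Fix a family \eqref{family} and a square $B$. Let $x_k$ be wild points, and suppose that the functions $\gamma_k=g_{x_k,c_k}'$ are $B$-regular. Then there is a gap pair $(y,h)$ such that, along a subsequence, $x_ka_{t_k}\to y$ for some $t_k\to+\infty$.
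\end{claim}

\begin{proof}
The $\gamma_k$ belong to the family built from the functions $(H+w)F_w$. We apply Claims \ref{limit}--\ref{plateau} to that family. Choose $\eta_k\to0$ so that the orbit of $x_k$ visits $X_0$ at a time in $[T_0,1/\eta_k]$. Let $q_k=\theta_k\gamma_k$ be given by Claim \ref{agmon}(a). We pass to subsequences freely.

Call $t_k\ge0$ a \emph{peak sequence} if $\inf_k|q_k(t_k)|>0$. Peak sequences exist, and any of them satisfies $t_k\ge T_k$ for large $k$. We have
\[
|\gamma_k(t)|\le\theta_k(t)^{-1}\ll e^{|t-t_k|}|\gamma_k(t_k)|,\qquad t\ge0 .
\]
By Claim \ref{cusp}(b), we may assume that $x_ka_{t_k}$ converges to a point $y$. By Claim \ref{limit}, suitable positive multiples of $\gamma_k(t_k+\cdot)$ converge to a non-zero function. As $\CD$ commutes with $\partial_t$, this function is the derivative of an element of $\CE_y$.

Now $\theta_k(t_k+t)/\theta_k(t_k)\to1$ locally uniformly, $|q_k|\le1$, and $|q_k(t_k)|\gg1$. So the multiples just used are comparable to $\theta_k(t_k)$. We may therefore assume that $q_k(t_k+\cdot)$ and $\theta_k(t_k)\gamma_k(t_k+\cdot)$ both converge to $h'\ne0$, where $h\in\CE_y$ and $|h'|\le1$. By Claim \ref{agmon}(b), $h'$ has a gap.

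It remains to find a peak sequence for which $y$ is not periodic. Suppose that $y$ is periodic, and write $x_ka_{t_k}=y\exp\xi_k$. Take $\rho$ from Claim \ref{plateau} and $U_k$ from (G4). For each $u\in U_k$, there is $|v|\le1$ with $\theta_k(t_k)|\gamma_k(t_k+u+v)|\ge\kappa$. Hence
\begin{equation}\label{newpeak}
|q_k(t_k+u+v)|\ge\kappa/e,
\end{equation}
provided that either $\theta_k$ increases and $u\ge0$, or $\theta_k$ decreases and $1-t_k\le u\le0$.

If the $\theta_k$ increase, let $u_k$ be the right endpoint of $U_k$. It is finite because $x_k$ is not limiting. If they decrease, let $u_k$ be the left endpoint. It exceeds $1-t_k$ for large $k$, since \eqref{newpeak} with $u=1-t_k$ would contradict \eqref{weight}. In both cases \eqref{newpeak} gives a new peak sequence $t_k+u_k+v_k$. By (G4), the corresponding limit point is not periodic.
\end{proof}

\subsection{Rigidity}

\begin{claim}\label{rigid}
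There are no gap pairs.
\end{claim}

\begin{proof}
For a gap pair $(y,h)$, write $h(t)=\sum_we^{wt}F_w(ya_t)$ and $\psi_w=(H+w)F_w$. Then $h'(t)=\sum_we^{wt}\psi_w(ya_t)$.

\smallskip
\emph{Step 1. The point $y$ is wild in both directions of time.}
By symmetry, we consider only positive times. By \eqref{unique}, $y$ is not divergent. Suppose it is limiting. It is not periodic, so it is not elementary. Since $h'$ is bounded, \eqref{floquet} gives $h'(t)=P_0(t)+O(e^{-\eps t})$ for some $\eps>0$. The function $P_0$ satisfies a non-trivial recurrence $\sum c_jP_0(t+j\ell)=0$. By \eqref{unique}, $h'$ satisfies the same recurrence. By the two parts of Claim \ref{indep}, each $\psi_w(ya_t)$ is constant. As $h'$ is bounded, it equals the constant $\psi_0(ya_t)$. This is the derivative of the bounded function $F_0(ya_t)$, so $h'=0$, a contradiction.

\smallskip
\emph{Step 2. Reduction to a single function.}
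Suppose that gap pairs exist. Choose one for which $S=S_y$ has the least dimension. Call $z\in S$ \emph{generic} if $S_z=S$. An analytic function which vanishes on the orbit of a generic point vanishes on $S$. By Claim \ref{hull}(b), every $z\in S$ which occurs in a gap pair is generic.

Put $\Omega=\omega(y)\subset S$. Claim \ref{extract}, applied to the constant sequence $h'$, gives a generic non-periodic point $y_1\in\Omega$. Let $w$ be the largest exponent for which $\psi_w\not\equiv0$ on $S$. Then $\psi_w\not\equiv0$ on $y_1A$, so $\psi_w(ya_t)$ does not tend to zero. Hence $w=\chi(h')=0$.

Write $\psi=\psi_0=HF_0$ and $\psi^z(t)=\psi(za_t)$. Then $h'(t)=\psi^y(t)+o(1)$ as $t\to+\infty$. So all $\psi^z$ with $z\in\Omega$ have the same gap as $h'$. Let $\Omega^*$ be the set of non-periodic $z\in\Omega$ with $\psi^z\ne0$. This set is $A$-invariant and contains $y_1$. Each of its points $z$ forms a gap pair with $F_0(za_t)$, so it is wild and generic.

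\smallskip
\emph{Step 3. We have $\psi^p=0$ for every periodic $p\in\Omega$.}
Write $ya_{t_k}=p\exp\xi_k$ with $t_k\to+\infty$ and $\xi_k\to0$. Since $y$ is not limiting, (G4) gives a non-periodic point $z=p'\exp\xi\in\Omega$ with $p'\in\overline{pA}$ and $\xi\in\fn^-$. This point is limiting in negative time, so $\psi^z=0$ by Step 1. Letting $t\to-\infty$, we see that $\psi$ vanishes on $\overline{pA}$. Thus $\Omega^*=\{z\in\Omega:\psi^z\ne0\}$.

\smallskip
\emph{Step 4. The set $\Omega^*$ contains a non-empty compact invariant set.}
We first show that
\[
\delta=\inf_{z\in\Omega^*}\ \limsup_{t\to+\infty}|\psi^z(t)|
\]
is positive. Otherwise, by invariance, there are $z_k\in\Omega^*$ with $\sup_{t\ge0}|\psi^{z_k}(t)|\to0$. Claim \ref{extract}, applied to the functions $\psi^{z_k}$, gives a point $z\in\Omega$ which occurs in a gap pair and satisfies $\psi^z=0$. This point is generic, so $\psi=0$ on $S$, a contradiction.

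Now fix $z\in\Omega^*$. The intervals in $[0,\infty)$ on which $|\psi^z|<\delta/2$ have bounded length. Indeed, none of them is infinite, and the set $\{|\psi|\ge\delta/2\}\subset X$ is compact. If the lengths were unbounded, the left endpoints of long maximal intervals would give a limit point $z'\in\Omega$ with $|\psi(z')|=\delta/2$ and $|\psi^{z'}(t)|\le\delta/2$ for all $t\ge0$. By Step 3, $z'\in\Omega^*$, which contradicts the definition of $\delta$.

It follows that the ray of $z$ is bounded and that $\psi$ vanishes on no orbit in $\omega(z)$. So $\Omega_1=\omega(z)$ is the required set.

\smallskip
\emph{Step 5. Two asymptotic orbits.}
Take a recurrent point $z_0\in\Omega_1$, and write $z_0a_{t_k}=z_0\exp\xi_k$ with $t_k\to\infty$ and $\xi_k\to0$. Since $z_0$ is not periodic, $\xi_k\notin\fg_0$ for large $k$. Translate the two points $z_0$ and $z_0\exp\xi_k$ by $a_{u_k}$, where $u_k$ is a finite endpoint of $U_k$ in (G4). In the limit we obtain points $z_1$ and $z_1\exp\xi$ of $\Omega_1$ with $0\ne\xi\in\fn^\pm$. We assume that $\xi\in\fn^+$; in the other case, reverse time in what follows.

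The difference $\psi^{z_1\exp\xi}-\psi^{z_1}$ has a gap and decays exponentially. By \eqref{unique},
\[
\psi(z_1a_t\exp\xi^t)=\psi(z_1a_t)\qquad\text{for all }t .
\]
Let $\xi_+\in\fg_j$ be the non-zero component of $\xi$ of least weight, so that $e^{jt}\xi^t\to\xi_+$ as $t\to+\infty$. Then $\xi_+\psi$ vanishes on $\omega(z_1)$. This set is non-empty and invariant, and consists of generic points. Hence $\xi_+\psi=0$ on $S$. Moreover $\xi_+\in\fl_y$, since it is a limit of secant directions of the embedded submanifold $S$.

By Claims \ref{hull}(c) and \ref{lie}, there is a simple subalgebra $\fs\subset\fl_y$ containing $\xi_+$ and $H$. The corresponding group is linear, so it has finite center. It preserves the volume of $S$, since it acts on $\fl_y$ with determinant one. By (G1) and the $A$-invariance of the volume, $\vol(S\cap\{d\le R\})\ll R+1$. So $\psi\in L^2(S)$.

By the Howe--Moore theorem \cite{HM}, in a unitary representation of a connected simple Lie group with finite center, a vector fixed by an unbounded subgroup is fixed by the whole group. We apply this to $\psi$ and $\exp\R\xi_+$. It follows that $\psi=HF_0$ is constant on each $A$-orbit in $S$. Since $F_0$ is bounded, $\psi=0$ on $S$. This contradicts Step 2.
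\end{proof}

\subsection{The natural boundary}
We now prove part (3) of Theorem A. Let $x$ be wild.

\begin{claim}\label{step}
Let $g(t)=F_1(xa_t)$ be non-zero, with $F_1\in\CA$, and let $\beta=\chi(g)$. Then $-\infty<\beta\le0$. If the line $\Re s=\beta$ is not a natural boundary of $\CL g$, then $\chi(g'-\beta g)<\beta$ and $g(t)\sim ce^{\beta t}$ with $c\ne0$. In this case the ray of $x$ is bounded and $\beta\in\Z$.
\end{claim}

\begin{proof}
By Claim \ref{cusp}(a), $\beta$ is finite, and $g_0=e^{-\beta t}g$ satisfies $\chi(g_0')\le0$. If the line is not a natural boundary, then $\CL g_0'=s\CL g_0-g_0(0)$ is holomorphic near some square $B$. By Claims \ref{extract} and \ref{rigid}, $g_0'$ is not $B$-regular. Hence $\chi(g_0')<0$. So $g_0$ converges exponentially fast to a constant $c$, and $c\ne0$ because $\chi(g_0)=0$.

Claim \ref{cusp}(b), applied to $g_0$, shows that the ray is bounded. Let $xa_{t_k}\to y$ with $t_k\to+\infty$. Claim \ref{limit}, applied to $g(t_k+\cdot)$, gives an identity $e^{\beta t}=\sum_{w\in\Z}e^{wt}F_w^*(ya_t)$. The orbit of $y$ is bounded, so Claim \ref{indep}(a) applies and gives $\beta\in\Z$.
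\end{proof}

Put $f_0=f$ and $\sigma_n=\chi(f_n)$. As long as $\Re s=\sigma_n$ is not a natural boundary of $\CL f_n$, define $f_{n+1}=f_n'-\sigma_nf_n$. Thus $f_n=Q_n(\partial_t)f$, where $Q_n(s)=\prod_{j<n}(s-\sigma_j)$. Since $f$ is not constant, Claim \ref{indep}(b) shows that no $f_n$ is zero.

\begin{claim}\label{stops}
This process stops.
\end{claim}

\begin{proof}
Suppose not. By Claim \ref{step}, the $\sigma_n$ are strictly decreasing integers, $f_n(t)\sim c_ne^{\sigma_nt}$ with $c_n\ne0$, and the ray is bounded. In particular, $f'=\sigma_0f_0+f_1$ satisfies
\begin{equation}\label{lower}
|f'(t)|\gg e^{\sigma_1t}\qquad\text{for large }t .
\end{equation}
By (G4), $\omega(x)$ contains a non-periodic point $y$. Its orbit is bounded, so it is not elementary. Write $xa_{t_k}=y\exp\xi_k$ with $t_k\to+\infty$ and $\xi_k\to0$, and put
\[
\Phi(u,t;\xi)=F(ya_u\exp(\xi)a_t),\qquad\text{so that}\quad\Phi(0,t;\xi_k)=f(t_k+t).
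\]

By (F1), on a small closed ball in $\fg$ the ideal of all the functions $\partial_u\Phi(u,t;\cdot)$ is generated by finitely many of them, say $\Psi_1,\dots,\Psi_r$. By Claim \ref{twovar}, $\partial_t\Phi(0,0;\cdot)$ vanishes at their common zeros. So (F3) gives an $N>0$ with
\begin{equation}\label{loj}
|f'(t_k)|^N\ll\max_i|\Psi_i(\xi_k)| .
\end{equation}

Fix $n$. Apply Claim \ref{limit}, along the sequence $\xi_k$ and with $\CP=\R^2\sqcup\R$, to the pair $\partial_u\Phi(u,t;\xi)$ and $Q_n(\partial_t)\Phi(0,t;\xi)$. We have $\CD\Phi=\sum_we^{wt}F_w^*(ya_{u+t})$ with $F^*_w\in\CA$. So the two limits are
\[
\sum_we^{wt}(HF_w^*)(ya_{u+t})\qquad\text{and}\qquad\sum_we^{wt}\big(Q_n(H+w)F_w^*\big)(ya_t),
\]
and they are not both zero. If the second were zero, every $F_w^*(ya_t)$ would be an exponential polynomial by Claim \ref{indep}(a), and hence constant by Claim \ref{indep}(b). The first would then be zero too. So the second limit is non-zero, and along a subsequence
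\[
\max_i|\Psi_i(\xi_k)|\ll_n\delta_k\ll_n\max_{|t|\le1}|f_n(t_k+t)|\ll_ne^{\sigma_nt_k}.
\]
Together with \eqref{lower} and \eqref{loj}, this gives $N\sigma_1\le\sigma_n$. But $N$ does not depend on $n$, while $\sigma_n\to-\infty$. This is a contradiction.
\end{proof}

Suppose that the process stops at the index $n$. Then $\CL f_n$ is holomorphic for $\Re s>\sigma_n$ and has the line $\Re s=\sigma_n$ as a natural boundary. Integration by parts shows that $Q_n(s)\CL f(s)-\CL f_n(s)$ is a polynomial. Hence $I_s(F,x)=\CL f(s)$ has the same natural boundary. To the right of it there are at most simple poles, at the integers $\sigma_0,\dots,\sigma_{n-1}$.

Finally, solving $Q_n(\partial_t)f=f_n$ by integration from $+\infty$, we obtain
\[
f(t)=\sum_{j<n}b_je^{\sigma_jt}+O_\eps(e^{(\sigma_n+\eps)t})\qquad\text{for every }\eps>0 .
\]
So $\chi(f-Q(e^{-t}))\le\sigma_n$ for some polynomial $Q$. No polynomial gives a value below $\sigma_n$, since $\CL f$ would then continue across the line $\Re s=\sigma_n$. Therefore $\sigma_n$ is the number $\sigma$ of \eqref{sigma}, and Theorem A is proved. \qed

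\end{document}
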